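\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The diversity-multiplexing tradeoff of the general MIMO $2$-user interference channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity-multiplexing tradeoff (DMT) of the quasi-static Rayleigh fading $2$-user MIMO interference channel (IC) is determined for arbitrary numbers of antennas at the four nodes and arbitrary strength exponents on the four links. Channel state information at the transmitters (CSIT) and a short term power constraint are assumed. Earlier MIMO results required either a symmetric channel or the absence of one cross link. Each outage exponent is shown to be the Legendre transform of a sum of at most four terms, each of which is a minimum over finitely many integer vectors. When the four exponents are equal, the DMT is shown to reduce, for every antenna configuration, to a closed form in point-to-point tradeoff curves. For the symmetric IC with $n$ antennas at each node, a closed form is obtained for every $n$ and every interference exponent. It corrects one of the exponents reported by Karmakar and Varanasi~\cite{KVsym}.
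\end{abstract}

\section{Introduction}
When two transmitter-receiver pairs share a slowly fading medium, interference costs them both rate and reliability. The DMT of Zheng and Tse~\cite{ZT} measures the two losses together. In this framework a $2$-user MIMO IC has eight parameters: the four antenna numbers and, following~\cite{ETW}, the four exponents with which the signal-to-noise and interference-to-noise ratios (SNRs and INRs) grow. The single-antenna IC was treated in~\cite{AL} and, without CSIT, in~\cite{RV}. For $n$ antennas at each node and equal exponents, Akuiyibo, L\'ev\^eque and Vignat~\cite{ALV} gave an upper bound and conjectured that it is tight. Karmakar and Varanasi~\cite{KVsym} confirmed this, and stated the DMT with CSIT when both direct links have exponent $1$ and both cross links have exponent $\alpha$. They announced an extension to unequal antenna numbers, which to our knowledge has not appeared. For arbitrary antennas and exponents they found the generalized degrees of freedom region~\cite{KVgdof}, which is the zero-diversity end of the tradeoff. They also expressed the DMT of the Z-IC, where one cross link is absent, as a convex program and solved it in special cases~\cite{KVz}.

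In this paper we determine the DMT with CSIT for all values of the eight parameters (Theorem~\ref{thm:main}). For equal exponents we show that three of the seven capacity bounds are never needed, which extends the statement conjectured in~\cite{ALV} to all antenna configurations (Theorem~\ref{thm:equal}). We also obtain a closed form for every Z-IC (Lemma~\ref{lem:Z}) and for the symmetric IC (Corollary~\ref{cor:sym}). The latter agrees with~\cite{KVsym} on the sum rate bounds but not on the $2R_1+R_2$ bound, and the difference changes the DMT already for $n=2$ (Example~\ref{ex:sym}).

The reduction of the DMT to seven outage probabilities is that of~\cite{KVsym}, and the new work lies in evaluating them. In the full IC each direct link interacts with both cross links, and in the $2R_1+R_2$ bound one direct link appears twice. We count, at each signal level, the eigenvalues that exceed that level, and show that the probability exponent is an integral of products of these counts. The outage problem can then be solved on finite sets of coupled levels. Thinking in signal levels is familiar from deterministic models~\cite{ADT}. The optimization tools are those of Topkis~\cite{Topkis} and Lov\'asz~\cite{Lovasz}, and a similar decomposition into level sets is used in image restoration~\cite{Hochbaum}.

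Section~\ref{sec:model} gives the model, the eigenvalue result (Section~\ref{sec:eig}) and the capacity approximation (Section~\ref{sec:cap}). The DMT is computed in Section~\ref{sec:dmt}, and Section~\ref{sec:equal} treats equal exponents.

{\bf Notation:} We write $A^\dagger$ for the conjugate transpose, $\land$ and $\vee$ for the (coordinatewise) minimum and maximum, $(x)^+=x\vee0$, and $\|\cdot\|$ for the maximum norm. A {\it Gaussian matrix} has i.i.d.\ $\mathcal{CN}(0,1)$ entries. The point-to-point tradeoff $d_{p,q}(r)$ is the piecewise linear curve through the points $(k,(p-k)^+(q-k)^+)$, $k=0,1,2,\dots$. A function $F$ of integer vectors is {\it submodular} if $F(z\land z')+F(z\vee z')\le F(z)+F(z')$, or equivalently if its mixed second differences are nonpositive. It is {\it supermodular} if $-F$ is submodular.

\section{Channel Model and Preliminaries}
\label{sec:model}
In the $(M_1,N_1,M_2,N_2)$ IC, transmitter $i$ has $M_i$ antennas and receiver $j$ has $N_j$ antennas. At time $\tau$, receiver $j$ observes
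\[
Y_{j\tau}=G_{1j}X_{1\tau}+G_{2j}X_{2\tau}+Z_{j\tau},\qquad G_{ij}=\rho^{\alpha_{ij}/2}H_{ij}.
\]
Here $\rho$ is the nominal SNR, $\alpha_{ij}\ge0$, and the noise vectors are independent $\mathcal{CN}(0,I)$. The $H_{ij}\in\mathbb C^{N_j\times M_i}$ are independent Gaussian matrices, constant over a codeword and known at all nodes. The block length $T$ is unrestricted. For every channel realization, the inputs must satisfy $\frac1T\sum_\tau\mathbb E[X_{i\tau}^\dagger X_{i\tau}]\le1$.

Let user $i$ have rate $R_i=r_i\log\rho$ with $r_i>0$, and let $P_e$ be the larger of the two error probabilities, averaged over the fading. The DMT $d^*_{IC}(r_1,r_2)$ is the supremum of $\liminf_{\rho\to\infty}(-\log_\rho P_e)$ over all coding schemes.

\subsection{Asymptotic Eigenvalue Distribution}
\label{sec:eig}
For a Hermitian matrix $A\succeq I$, let $\lev(A)$ be the vector of base-$\rho$ logarithms of its eigenvalues, in decreasing order. The {\it profile} of a real vector $z$ is
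\[
z(t)=\#\{k:z_k>t\},\qquad t\ge0,
\]
and we call $t$ a {\it level}. A vector with $z_1\ge\dots\ge z_N\ge0$ is determined by its profile, and $|z|:=\sum_kz_k=\int_0^\infty z(t)\,dt$. Every nonincreasing, eventually vanishing function into $\{0,\dots,N\}$ is such a profile, apart from its values at the jumps, which we ignore.

A family $Z=Z_\rho$ of random vectors has {\it exponent} $E$ if $\Pr(\|Z\|>C)$ decays faster than every power of $\rho$ for some constant $C$, and for every $z$
\[
\lim_{\epsilon\downarrow0}\liminf_{\rho\to\infty}\big(-\log_\rho\Pr(\|Z-z\|<\epsilon)\big)
=\lim_{\epsilon\downarrow0}\limsup_{\rho\to\infty}\big(-\log_\rho\Pr(\|Z-z\|<\epsilon)\big)=E(z).
\]
We call the first limit the {\it lower exponent} at $z$. Such a family satisfies the large deviation principle with speed $\ln\rho$ and good rate function $E$ \cite[Thm.~4.1.11, Lemma~1.2.18]{DZ}. By the contraction principle \cite[Thm.~4.2.1]{DZ}, the exponent of a continuous image of $Z$ is the minimum of $E$ over preimages. Uniformly vanishing perturbations of $Z$ do not change its exponent.

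We also need a {\it chain rule}. Let $\Theta$ have exponent $E$ and be independent of $\omega$. Let $F_\rho(\theta,\omega)$ be $1$-Lipschitz in $\theta$, with exponent $E(\cdot|\theta)$ for each fixed $\theta$. Then $(\Theta,F_\rho(\Theta,\omega))$ has exponent $E(\theta)+E(z|\theta)$. Indeed, the probability of the $\epsilon$-ball at $(\theta,z)$ lies between the values of
\[
\Pr(\|\Theta-\theta\|<\epsilon')\Pr(\|F_\rho(\theta,\omega)-z\|<\epsilon')
\]
at $\epsilon'=\epsilon/2$ and at $\epsilon'=2\epsilon$. The same estimate shows that lower bounds on lower exponents add.

\begin{thm}
\label{thm:eig}
Let $V=\diag(\rho^{a_1},\dots,\rho^{a_N})$ with $a_1\ge\dots\ge a_N\ge0$, and let $W=\diag(\rho^{b_1},\dots,\rho^{b_M})$ with real $b_1\ge\dots\ge b_M$. For $e_1\ge\dots\ge e_N\ge0$, put
\begin{equation}
\label{eq:J}
J(e|a,b)=\int_0^\infty\big(N-e(t)\big)\big(a(t)+b(t)-e(t)\big)\,dt
\end{equation}
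if $a(t)\le e(t)\le a(t)+b(t)$ for all $t\ge0$. Put $J=\infty$ in all other cases.
\begin{enumerate}
\item[(a)] If $H$ is an $N\times M$ Gaussian matrix, then $\lev(V+HWH^\dagger)$ has exponent $J(\cdot|a,b)$.
\item[(b)] If $M=N$, $b_N\ge0$ and $U$ is a Haar unitary matrix, then $\lev(V+UWU^\dagger)$ has exponent $J(e|a,b)$ at those $e$ with $e(t)\ge b(t)$ for all $t$, and $\infty$ elsewhere.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Both vectors are $1$-Lipschitz in $(a,b)$, because eigenvalues are monotone in the positive semidefinite order.

{\it Part (a) for one column.} Let $H=h$ and $W=\rho^w$. The variables $y_i=(w-a_i+\log_\rho|h_i|^2)^+$ are independent. Each has exponent $(w-a_i)^+-y_i$ on $[0,(w-a_i)^+]$ and $\infty$ elsewhere. The sum of the $k\times k$ principal minors of $V+\rho^whh^\dagger$ is
\[
\sum_{\#S=k}\rho^{\sum_{i\in S}a_i}\Big(1+\sum_{i\in S}\rho^{w-a_i}|h_i|^2\Big).
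\]
This sum is within a constant factor of the product of the $k$ largest eigenvalues. Hence, up to $O(1/\log\rho)$, the vector $e=\lev(V+\rho^whh^\dagger)$ satisfies
\begin{equation}
\label{eq:D}
D_k:=\sum_{i\le k}(e_i-a_i)=\max_i\big[y_i-(a_k-a_i)^+\big].
\end{equation}
If $y$ has finite exponent, the vector $D$ given by \eqref{eq:D} has three properties: $D_k$ is nondecreasing in $k$, $D_k+a_k$ is nonincreasing in $k$, and $0\le D_k\le(w-a_k)^+$. Moreover $y\le D$. Conversely, any $D$ with these properties is produced by $y=D$. By contraction, $e$ has exponent $\sum_k[(w-a_k)^+-D_k]$ where the three properties hold, and $\infty$ elsewhere.

The three properties say that $e_1\ge a_1\ge e_2\ge\dots\ge e_N\ge a_N$ and that $\Omega=\bigcup_k[a_k,e_k)$ lies in $[0,w)$. Equivalently, $e(t)-a(t)$ is the indicator of a subset $\Omega$ of $[0,w)$. Since $D_k$ is the length of $\Omega\cap[a_k,\infty)$, the exponent equals $\int_{[0,w)\setminus\Omega}(N-a(t))\,dt$. This is \eqref{eq:J}.

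{\it Part (a) in general.} Let $e^0=a$, and let $e^m$ be the level vector after the first $m$ columns have been added. By unitary invariance and the chain rule, $(e^1,\dots,e^M)$ has exponent $\sum_mJ(e^m|e^{m-1},b_m)$. We minimize this subject to $e^M=e$. At level $t$ only the steps $m\le b(t)$ matter. Each of them either raises the count by one at no cost, or leaves it unchanged at cost $N-e^m(t)\ge N-e(t)$. There are $a(t)+b(t)-e(t)$ steps of the second kind, so the minimum is at least $J(e|a,b)$. When $J$ is finite, the profiles $e^m(t)=e(t)\land(a(t)+m)$ attain it.

{\it Part (b).} Write $F(b,U)=\lev(V+UWU^\dagger)$. Let $H$ be an $N\times N$ Gaussian matrix independent of $U$, and let $\hat b=\lev(I+HWH^\dagger)$. By unitary invariance, $F(\hat b,U)$ is distributed as $\lev(V+I+HWH^\dagger)$. Since $V\preceq V+I\preceq2V$, it has exponent $J(\cdot|a,b)$. The exponent $J(\cdot|0,b)$ of $\hat b$ vanishes only at $b$, so $\hat b\to b$ in probability. Now
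\[
\Pr(\|\hat b-b\|<\epsilon)\Pr(\|F(b,U)-e\|<\epsilon)\le\Pr(\|F(\hat b,U)-e\|<2\epsilon).
\]
Thus, for every $b$, the lower exponent of $F(b,U)$ at $e$ is at least $J(e|a,b)$. It is infinite unless $e\ge b$, because $F(b,U)\ge b$.

For the matching bound, let $e\ge b$ and $J_0=J(e|a,b)<\infty$, and fix $\delta>0$. By what was just proved, the lower exponent of $(\hat b,F(\hat b,U))$ at $(z,e)$ is at least $J(z|0,b)+J(e|a,z)$. If this sum is finite, then $z(t)\le b(t)\le e(t)$, and since profiles take integer values the sum equals
\[
J_0+\int_0^\infty\big(b(t)-z(t)\big)\big(e(t)-z(t)\big)\,dt\ \ge\ J_0+\|b-z\|.
\]
Cover $\{z:\|z-b\|\ge\delta,\ \|z\|\le C\}$ by finitely many small balls. For small $\epsilon$ and large $\rho$ we obtain
\[
\Pr\big(\|\hat b-b\|\ge\delta,\ \|F(\hat b,U)-e\|<\epsilon\big)\le\rho^{-J_0-\delta/2}.
\]
This is negligible against $\Pr(\|F(\hat b,U)-e\|<\epsilon)\ge\rho^{-J_0-o(1)}$. Therefore $\Pr(\|F(b,U)-e\|<\epsilon+\delta)\ge\rho^{-J_0-o(1)}$, as required.
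\end{IEEEproof}

\begin{rem}
For $V=I$ and $W=\rho I$, part (a) is the eigenvalue law of~\cite{ZT}. Related conditional laws appear in \cite{YB}, \cite{KVddf} and \cite[Thm.~1]{KVsym}. We do not use them. Unlike~\cite{KVsym}, we track the eigenvalues of the total covariance rather than those of the whitened channel, and this is what makes the exponent an integral over levels.
\end{rem}

\subsection{Approximate capacity region}
\label{sec:cap}
For $\{i,j\}=\{1,2\}$, let $S_i=(I+G_{ij}^\dagger G_{ij})^{-1}$ and
\begin{align*}
I_i&=\log\det(I+G_{ii}G_{ii}^\dagger),&
A_i&=\log\det(I+G_{ii}S_iG_{ii}^\dagger),\\
B_i&=\log\det(I+G_{ji}G_{ji}^\dagger+G_{ii}G_{ii}^\dagger),&
C_i&=\log\det(I+G_{ji}G_{ji}^\dagger+G_{ii}S_iG_{ii}^\dagger).
\end{align*}
Let $\mathcal R$ be the set of nonnegative rate pairs with $R_1\le I_1$, $R_2\le I_2$ and
\begin{gather*}
R_1+R_2\le I_3:=A_1+B_2,\qquad R_1+R_2\le I_4:=A_2+B_1,\qquad R_1+R_2\le I_5:=C_1+C_2,\\
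2R_1+R_2\le I_6:=A_1+B_1+C_2,\qquad R_1+2R_2\le I_7:=A_2+B_2+C_1.
\end{gather*}
We quote the following result of Karmakar and Varanasi \cite[Lemmas~1 and~4]{KVcap}, which builds on~\cite{TT}.

\begin{lemma}
\label{lem:cap}
There is a constant $c$, depending only on the antenna numbers, such that for all fixed matrices $G_{ij}$ the capacity region is contained in $\mathcal R$ and contains every nonnegative pair $(R_1,R_2)$ with $(R_1+c,R_2+c)\in\mathcal R$.
\end{lemma}

Put $r_3=r_4=r_5=r_1+r_2$, $r_6=2r_1+r_2$ and $r_7=r_1+2r_2$. The next lemma is the outage argument of \cite{ZT,KVsym}.

\begin{lemma}
\label{lem:out}
Suppose that the limits $d_{O_l}(r)=\lim_{\rho\to\infty}\big(-\log_\rho\Pr(I_l\le r\log\rho)\big)$ exist and are continuous for $r>0$. Then $d_{IC}^*(r_1,r_2)=\min_{1\le l\le7}d_{O_l}(r_l)$.
\end{lemma}

\begin{IEEEproof}
Fix a small $\epsilon>0$ and let $\rho$ be large. If $I_l>(r_l+\epsilon)\log\rho$ for all $l$, then $(R_1,R_2)$ is interior to the capacity region. Such channels contribute arbitrarily little to $P_e$ when $T$ is large, so $d^*_{IC}\ge\min_ld_{O_l}(r_l+\epsilon)$.

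Conversely, suppose that on a fixed channel a code has both error probabilities at most $\epsilon$. By Fano's inequality, message $i$ and output $i$ have mutual information at least $(1-2\epsilon)TR_i$. Using this code as an inner code shows that $(1-2\epsilon)(R_1,R_2)$ is achievable, and hence lies in $\mathcal R$. It follows that $2P_e\ge\epsilon\Pr(I_l<(1-2\epsilon)r_l\log\rho)$ for every $l$. Now let $\epsilon\to0$.
\end{IEEEproof}

\section{Explicit DMT of the $(M_1,N_1,M_2,N_2)$ IC}
\label{sec:dmt}
We will write each outage exponent as a Legendre transform,
\begin{equation}
\label{eq:leg}
d_{O_l}(r)=\sup_{s\ge0}\{\Lambda_l(s)-sr\}.
\end{equation}
The argument $s$ will often be omitted. For integers $p,q\ge0$, define
\begin{equation}
\label{eq:lam}
\lambda_{p,q}(s)=\min_{0\le k\le p\land q}\big[sk+(p-k)(q-k)\big]=\sum_{k=1}^{p\land q}s\land(p+q+1-2k),
\end{equation}
and set $\lambda_{p,q}=0$ if $p<0$ or $q<0$. The transform of $\lambda_{p,q}$ is $d_{p,q}$. By~\cite{ZT}, equation \eqref{eq:leg} therefore holds for $l=1$ with
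\begin{equation}
\label{eq:L1}
\Lambda_1=\alpha_{11}\lambda_{M_1,N_1}.
\end{equation}
The integrand of \eqref{eq:J} leads to two minimizations over an integer $e$, one for each part of Theorem~\ref{thm:eig}:
\begin{align}
\min_{a\le e\le N\land(a+b)}\big[se+(N-e)(a+b-e)\big]&=sa+\lambda_{N-a,\,b},\label{eq:minA}\\
\min_{a\vee b\le e\le N\land(a+b)}\big[se+(N-e)(a+b-e)\big]&=s(a\vee b)+\lambda_{N-(a\vee b),\,a\land b}=:\gamma_N(a,b).\label{eq:minB}
\end{align}

\begin{lemma}
\label{lem:sub}
For every $s\ge0$, $\lambda_{p,q}$ is nondecreasing and supermodular in $(p,q)\in\mathbb Z^2$, and $\gamma_N$ is submodular on $\{0,\dots,N\}^2$.
\end{lemma}

\begin{IEEEproof}
Monotonicity is clear from the sum in \eqref{eq:lam}. We claim that for $p,q\ge0$,
\begin{equation}
\label{eq:key}
\lambda_{p+1,q}+\lambda_{p,q+1}\le2\lambda_{p,q}+s\land(p+q).
\end{equation}
Let $k$ attain $\lambda_{p,q}$. Using the same $k$ gives $\lambda_{p+1,q}\le\lambda_{p,q}+q-k$ and $\lambda_{p,q+1}\le\lambda_{p,q}+p-k$, which proves the bound with $p+q$. If $k<q$, using $k+1$ gives $\lambda_{p+1,q}\le\lambda_{p,q}+s-(p-k)$, which proves the bound with $s$. If $k=q$, then $\lambda_{p,q}=sq$ and the left side of \eqref{eq:key} is at most $sq+s(q+1)$. This proves the claim.

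Since $\lambda_{p+1,q+1}=\lambda_{p,q}+s\land(p+q+1)$, supermodularity follows. (A unit square with a negative coordinate carries only zeros.) It also gives submodularity of $\gamma_N$ on every unit square contained in $\{a\ge b\}$ or in $\{a\le b\}$. On the square $\{q,q+1\}^2$, with $p=N-q-1$, the mixed difference of $\gamma_N$ is $\lambda_{p+1,q}+\lambda_{p,q+1}-2\lambda_{p,q}-s$, which is nonpositive by \eqref{eq:key}.
\end{IEEEproof}

We evaluate $d_{O_5}$ and $d_{O_6}$ first, since $d_{O_3}$ is a special case of $d_{O_5}$. Let $K$ be the largest antenna number and let $\chi_{ij}$ be the indicator of $[0,\alpha_{ij})$. Define
\[
c_{ij}(k)=(M_i-k)(N_j-k),\qquad
\mathcal K_{ij}(t)=\begin{cases}\{K\},&t<0,\\ \{0,\dots,M_i\land N_j\},&0\le t<\alpha_{ij},\\ \{0\},&t\ge\alpha_{ij}.\end{cases}
\]
For $t\ge0$, the set $\mathcal K_{ij}(t)$ lists the possible ranks of link $ij$ at level $t$. The value $K$ at negative levels serves only to switch off the $\lambda$ terms below. The letters $x,u,v$ will refer to the links $11$, $12$ and $21$, respectively. For integer arguments, with $\xi=(x,u,v)$ and $\xi'=(x',u',v')$, define
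\begin{align*}
L_t(u,v,u')={}&\chi_{12}(\alpha_{11}-t)\,[c_{12}(u)+su]+\chi_{21}(t)\,[c_{21}(v)+sv]+\lambda_{N_1-v,\,M_1-u}+\lambda_{N_2-u',\,M_2-v},\\
P_t(\xi)={}&\chi_{11}(t)c_{11}(x)+\chi_{12}(t)c_{12}(u)+\chi_{21}(t)c_{21}(v)+\gamma_{M_1}(u,x)+\gamma_{N_1}(v,x)\qquad(t\ge0),\\
Q_t(\xi,\xi')={}&P_t(\xi)+P_{\alpha_{22}-t}(\xi')+\lambda_{N_2-u,\,M_2-v'}+\lambda_{N_2-u',\,M_2-v},
\end{align*}
with $P_t=0$ for $t<0$. A profile for link $ij$, extended by the value $K$ to $t<0$, is {\it admissible} if it takes values in $\mathcal K_{ij}(t)$. The corresponding vectors form the polytope $\alpha_{ij}\ge z_1\ge\dots\ge z_{M_i\land N_j}\ge0$. We append zero entries to these vectors whenever the dimension requires it.

\begin{lemma}
\label{lem:dual}
For $l=5,6$ and $r>0$, the exponent $d_{O_l}(r)$ exists, is continuous, and is given by \eqref{eq:leg}, where $\Lambda_l(s)$ is the minimum over admissible profiles of
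\[
\Phi_5=\int_{-\infty}^\infty L_t\big(u(\alpha_{11}-t),v(t),u(\alpha_{22}-t)\big)\,dt,\qquad
\Phi_6=\int_{\alpha_{22}/2}^\infty Q_t\big(\xi(t),\xi(\alpha_{22}-t)\big)\,dt,
\]
respectively.
\end{lemma}

\begin{IEEEproof}
{\it Step 1: the joint exponent.} Let $x,u,v$ be the vectors $\lev(I+G_{ij}G_{ij}^\dagger)$ for $ij=11,12,21$. They are independent. By Theorem~\ref{thm:eig}(a) with $V=I$, each has exponent $\int\chi_{ij}(t)c_{ij}(z(t))\,dt$ at admissible $z$, and $\infty$ elsewhere. Let
\begin{gather*}
e^{(i)}=\lev(I+G_{ji}G_{ji}^\dagger+G_{ii}S_iG_{ii}^\dagger),\\
f=\lev(I+G_{12}^\dagger G_{12}+G_{11}^\dagger G_{11}),\qquad
g=\lev(I+G_{21}G_{21}^\dagger+G_{11}G_{11}^\dagger).
\end{gather*}
For $l=5$, put $\xi=(u,v)$, $\eta=(e^{(1)},e^{(2)})$ and $R=|e^{(1)}|+|e^{(2)}|$. For $l=6$, put $\xi=(x,u,v)$, $\eta=(f,g,e^{(2)})$ and $R=|f|-|u|+|g|+|e^{(2)}|$. In both cases $I_l=R\log\rho$. For $l=6$ this uses $A_1=\log\det(S_1^{-1}+G_{11}^\dagger G_{11})-\log\det S_1^{-1}$.

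Given the cross links, $e^{(1)}$ and $e^{(2)}$ are independent. By unitary invariance of $H_{ii}$, they are distributed as in Theorem~\ref{thm:eig}(a), with $(N,a(t),b(t))$ equal to
\[
\big(N_1,\ v(t),\ (M_1-u(\alpha_{11}-t))^+\big)\quad\text{and}\quad\big(N_2,\ u(t),\ (M_2-v(\alpha_{22}-t))^+\big).
\]
Next, $H_{11}$ is distributed as $U\Sigma\tilde U^\dagger$, where $\Sigma$ holds its singular values, $U$ and $\tilde U$ are Haar, and the three are independent. Given $\Sigma$ and the cross links, $f$, $g$ and $e^{(2)}$ are functions of $\tilde U$, $U$ and $H_{22}$, respectively, and so are independent. Up to $O(1/\log\rho)$, $f$ and $g$ are distributed as in Theorem~\ref{thm:eig}(b), with $(N,a,b)=(M_1,u,x)$ and $(N_1,v,x)$.

By the chain rule, $(\xi,\eta)$ has an exponent $E$, which is the sum of the exponents just listed. Define
\begin{equation}
\label{eq:primal}
D(r)=\min\{E(\xi,\eta):R(\xi,\eta)\le r\}.
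\end{equation}

{\it Step 2: fixed $\xi$.} Each component $e$ of $\eta$ enters $E+sR$ only through
\[
\int_0^\infty\big[se(t)+(N-e(t))(a(t)+b(t)-e(t))\big]\,dt,
\]
where $a$ and $b$ are nonincreasing. The value $e(t)$ ranges over the interval in \eqref{eq:minA} or \eqref{eq:minB}, whose endpoints are nonincreasing in $t$. The integrand is a convex parabola in $e(t)$ with vertex $(N+a(t)+b(t)-s)/2$. For an integer $m\ge0$, let $e^m(t)$ be the point of the interval nearest to $\lfloor(N+a(t)+b(t)-m)/2\rfloor$. Then $e^m(t)$ minimizes the integrand for all $s\in[m,m+1]$, and it is nonincreasing in both $t$ and $m$. In particular, $e^m$ is a profile. Let $\eta^m$ consist of these profiles. Equations \eqref{eq:minA} and \eqref{eq:minB} now give $\min_\eta(E+sR)=\Phi_l$. We claim that
\begin{equation}
\label{eq:inner}
\min_\eta\{E:R\le r\}=\sup_{s\ge0}\{\Phi_l-sr\}.
\end{equation}
The inequality $\ge$ is immediate. For the reverse, use $\eta^{m-1}$ at levels below some $\tau$ and $\eta^m$ at levels above it. The result consists of profiles, and it minimizes $E+mR$. As $\tau$ and $m$ vary, its rate takes every value between the least possible rate $R_{\min}$ and $R(\xi,\eta^0)$. A minimizer with $R=r$ has $E=\Phi_l-sr$ at $s=m$, which proves \eqref{eq:inner} in this range. For larger $r$, use $\eta^0$ and $s=0$. For smaller $r$ both sides are infinite, because $\Phi_l\ge sR_{\min}$.

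{\it Step 3: convexity.} We show that $\Phi_l$ is convex in the vector $\xi$. The terms $\int_0^\infty z(t)\,dt=|z|$ and
\[
\int\chi_{ij}(t)c_{ij}(z(t))\,dt=\sum_{k\le M_i\land N_j}(M_i+N_j+1-2k)(\alpha_{ij}-z_k)
\]
are affine. By Lemma~\ref{lem:sub}, there are $\kappa_{ij},\kappa'_{ij}\ge0$ with $\lambda_{p,q}=\sum_{i=1}^p\sum_{j=1}^q\kappa_{ij}$ and $\gamma_N(a,b)=s(a+b)-\sum_{i=1}^a\sum_{j=1}^b\kappa'_{ij}$. The remaining terms of $\Phi_l$ therefore have the forms
\begin{align*}
\int_0^\alpha\lambda_{N-v(t),\,M-u(\alpha-t)}\,dt&=\sum_{i,j}\kappa_{ij}\,(\alpha-v_{N+1-i}-u_{M+1-j})^+,\\
\int_0^\infty\gamma_N(u(t),x(t))\,dt&=s|u|+s|x|-\sum_{i,j}\kappa'_{ij}\,(u_i\land x_j),
\end{align*}
and both are convex.

Thus $\Phi_l-sr$ is continuous, convex in $\xi$ on a compact polytope, and concave in $s$. By the minimax theorem~\cite{Sion}, $\min_\xi$ and $\sup_s$ may be exchanged, so \eqref{eq:inner} gives $D(r)=\sup_s\{\Lambda_l(s)-sr\}$. Hence $D$ is convex. It is finite for $r\ge0$ (take all vectors zero), so it is continuous for $r>0$. The large deviation bounds for the sets $\{R\le r\}$ and $\{R<r\}$ now give $d_{O_l}(r)=D(r)$.
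\end{IEEEproof}

The minimum in Lemma~\ref{lem:dual} still couples all levels, because profiles must be nonincreasing. The next lemma removes this constraint.

\begin{lemma}
\label{lem:levels}
Let $\Delta=\alpha_{11}-\alpha_{22}$. Then
\begin{equation}
\label{eq:L5}
\Lambda_5=\begin{cases}
\displaystyle\int_{-\infty}^\infty\min_{u_0,v_0}L_t(u_0,v_0,u_0)\,dt,&\Delta=0,\\[3mm]
\displaystyle\int_0^{|\Delta|}\min_{(u_k,v_k)_k}\ \sum_{k\in\mathbb Z}L_{t+k\Delta}(u_k,v_k,u_{k+1})\,dt,&\Delta\ne0,
\end{cases}
\end{equation}
where $u_k\in\mathcal K_{12}(\alpha_{11}-t-k\Delta)$ and $v_k\in\mathcal K_{21}(t+k\Delta)$. Further,
\begin{equation}
\label{eq:L6}
\Lambda_6=\int_{\alpha_{22}/2}^\infty\ \min_{\xi\in\mathcal K(t),\ \xi'\in\mathcal K(\alpha_{22}-t)}Q_t(\xi,\xi')\,dt,
\end{equation}
where $\mathcal K=\mathcal K_{11}\times\mathcal K_{12}\times\mathcal K_{21}$.
\end{lemma}

\begin{IEEEproof}
The right sides are lower bounds on $\Phi_5$ and $\Phi_6$. For $\Delta\neq0$, this is seen by grouping the levels modulo $\Delta$ and using $\alpha_{22}-t=\alpha_{11}-(t+\Delta)$. It remains to find pointwise minimizers that form nonincreasing profiles.

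We use the argument of~\cite{Topkis}. Let $F$ be submodular, and let $\mathcal B,\mathcal B'$ be integer boxes such that each endpoint of $\mathcal B'$ is at most the corresponding endpoint of $\mathcal B$. Suppose $z$ and $z'$ minimize $F$ on $\mathcal B$ and $\mathcal B'$. Then $z\vee z'\in\mathcal B$ and $z\land z'\in\mathcal B'$, so by submodularity $z\land z'$ minimizes $F$ on $\mathcal B'$. Hence every box has a least minimizer, and that of $\mathcal B'$ is at most that of $\mathcal B$.

Take as coordinates $(v_k,-u_k)_k$ in \eqref{eq:L5} and $(\xi,-\xi')$ in \eqref{eq:L6}. All box endpoints are then nonincreasing in $t$. In \eqref{eq:L5}, only finitely many variables are free and only finitely many terms are nonzero, so any two values of $t$ can be compared within a finite window of indices $k$.

Now replace every $\chi_{ij}$ by $1$ and $\gamma_N(a,b)$ by $\gamma_N(a\land N,b\land N)$, and use the resulting formula for $P_t$ at negative levels too. This alters only terms whose arguments are forced, so the minimizers do not change. The new objective does not depend on $t$, and by Lemma~\ref{lem:sub} it is submodular in the chosen coordinates. The least minimizer is therefore nonincreasing in $t$.

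For \eqref{eq:L5}, take the least minimizer at every real $t$, and set $v(t)=v_0$ and $u(\alpha_{11}-t)=u_0$. Both functions are nonincreasing. When $\Delta\ne0$, replacing $t$ by $t+k\Delta$ only shifts the index, so $v(t+k\Delta)=v_k$ and $u(\alpha_{11}-t-k\Delta)=u_k$. These profiles attain \eqref{eq:L5}.

For \eqref{eq:L6}, let the least minimizer at $t>\alpha_{22}/2$ define $\xi(t)=\xi$ and $\xi(\alpha_{22}-t)=\xi'$. This function is nonincreasing on each side of $\alpha_{22}/2$. At $t=\alpha_{22}/2$ the problem is symmetric in $\xi$ and $\xi'$, so its least minimizer satisfies $(\xi,-\xi')\le(\xi',-\xi)$, that is, $\xi\le\xi'$. The two halves therefore join into nonincreasing profiles.
\end{IEEEproof}

For the third bound the minimization can be carried out in closed form. For integers $N,M\ge0$, let
\[
\delta_{N,M}=d_{M_1+M,\,N_2}+d_{M_1,\,N_2+N}-d_{M_1,N_2}.
\]
At an integer $k$, this counts the cells $(i,j)$ with $i,j>k$ in the union of the rectangles $[1,N_2]\times[1,M_1+M]$ and $[1,N_2+N]\times[1,M_1]$. The number $h_k$ of cells with $i\land j=k$ is nonincreasing in $k$. So $\delta_{N,M}$ is convex, and it is the transform \eqref{eq:leg} of
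\[
\zeta_{N,M}(s)=\min_{k\ge0}\,[sk+\delta_{N,M}(k)]=\sum_{k\ge1}s\land h_k .
\]

\begin{lemma}
\label{lem:Z}
Let $N(t)=N_1\chi_{11}(t)$ and $M(t)=M_2\chi_{22}(t)$. Then \eqref{eq:leg} holds for $l=3$ with
\begin{equation}
\label{eq:L3}
\Lambda_3=\int_0^{\alpha_{12}}\zeta_{N(t),M(t)}\,dt+(\alpha_{11}-\alpha_{12})^+\lambda_{M_1,N_1}+(\alpha_{22}-\alpha_{12})^+\lambda_{M_2,N_2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Setting $G_{21}=0$ turns $I_5$ into $I_3$. The vector $v=0$ then has the same exponent as when $\alpha_{21}=0$, so Lemmas~\ref{lem:dual} and~\ref{lem:levels} apply with $\alpha_{21}=0$. The levels of $u$ decouple, and
\[
\Lambda_3=\int_0^\infty\min_{u\in\mathcal K_{12}(t)}\big[\chi_{12}(t)c_{12}(u)+su+\lambda_{N(t),M_1-u}+\lambda_{N_2-u,M(t)}\big]\,dt.
\]
The levels $t\ge\alpha_{12}$ give the last two terms of \eqref{eq:L3}. For the other levels we prove an inequality that will be needed again. Let $u,v,k_1,k_2\ge0$ be integers with sum $k$, such that
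\[
p_1=M_1-u-k_1,\quad p_2=N_2-u-k_2,\quad q_1=N-v-k_1,\quad q_2=M-v-k_2
\]
are nonnegative. Put $\bar p_1=(M_1-k)^+\le p_1$ and $\bar p_2=(N_2-k)^+\le p_2$. Then
\begin{align}
\delta_{N,M}(k)&=\bar p_2(p_1+q_2)+\bar p_1(p_2+q_1)-\bar p_1\bar p_2\nonumber\\
&=p_1p_2-(p_1-\bar p_1)(p_2-\bar p_2)+\bar p_1q_1+\bar p_2q_2\ \le\ c_{12}(u)+p_1q_1+p_2q_2.\label{eq:hook}
\end{align}
By \eqref{eq:lam}, the case $v=0$ shows that the integrand is at least $\zeta_{N(t),M(t)}$.

If $N_2\le M_1$, then $\delta_{N,M}$ vanishes from $M_1\land(N_2+N)$ on. For every $k$ up to that value, equality holds in \eqref{eq:hook} with $v=k_2=0$, $u=k\land N_2$ and $k_1=k-u$. If $M_1\le N_2$, the same holds with the roles of $k_1$ and $k_2$ exchanged, for $k\le N_2\land(M_1+M)$.
\end{IEEEproof}

The bounds $I_2,I_4,I_7$ are $I_1,I_3,I_6$ with the users exchanged. Combining Lemmas~\ref{lem:out} and~\ref{lem:dual}--\ref{lem:Z} proves the main result.

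\begin{thm}
\label{thm:main}
For all antenna numbers $(M_1,N_1,M_2,N_2)$, all exponents $\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22}\ge0$ and all $r_1,r_2>0$, the DMT of the MIMO IC with CSIT and a short term power constraint is
\[
d^*_{IC}(r_1,r_2)=\min_{1\le l\le7}\ \sup_{s\ge0}\ \{\Lambda_l(s)-sr_l\}.
\]
Here $r_3=r_4=r_5=r_1+r_2$, $r_6=2r_1+r_2$ and $r_7=r_1+2r_2$. The functions $\Lambda_1,\Lambda_3,\Lambda_5,\Lambda_6$ are given by \eqref{eq:L1}, \eqref{eq:L3}, \eqref{eq:L5} and \eqref{eq:L6}, and $\Lambda_2,\Lambda_4,\Lambda_7$ are obtained from $\Lambda_1,\Lambda_3,\Lambda_6$ by exchanging the users.
\end{thm}

\begin{rem}
The formula is finite. An integrand changes only when one of the sets $\mathcal K_{ij}$ changes, so each $\Lambda_l$ is a sum of at most four terms, each an interval length times a minimum over finitely many integer vectors. For $\Delta\ne0$, the minimum in \eqref{eq:L5} is a shortest path through a finite trellis. Consequently $\Lambda_l(s)=\sum_m\ell_m(s\land\sigma_m)$ for finitely many $\ell_m,\sigma_m>0$. The curve $d_{O_l}$ is the convex polygon that ends at $(\sum_m\ell_m,0)$ and has, for each $m$, a side of width $\ell_m$ and slope $-\sigma_m$.
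\end{rem}

\begin{rem}
The DMT of the Z-IC with $G_{21}=0$ is $\min_{l\le3}d_{O_l}(r_l)$ \cite{KVz}. Lemma~\ref{lem:Z} thus gives it in closed form for all antenna numbers and exponents.
\end{rem}

\begin{cor}
\label{cor:sym}
On the $(n,n,n,n)$ IC with $\alpha_{11}=\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\alpha$, we have $\Lambda_1=\Lambda_2=\lambda_{n,n}$,
\[
\Lambda_3=\Lambda_4=\begin{cases}\alpha\lambda_{n,3n}+2(1-\alpha)\lambda_{n,n},&\alpha\le1,\\ \lambda_{n,3n}+(\alpha-1)\lambda_{n,n},&\alpha\ge1,\end{cases}
\qquad
\Lambda_5=\begin{cases}2\alpha\lambda_{n,3n}+2(1-2\alpha)\lambda_{n,n},&\alpha\le\frac12,\\ \lambda_{n,3n}+(2\alpha-1)\lambda_{n,n},&\alpha\ge\frac12,\end{cases}
\]
and
\[
\Lambda_6(s)=\Lambda_7(s)=\begin{cases}
\alpha\lambda_{n,5n}(2s)+(1-\alpha)\lambda_{n,n}(2s)+(1-2\alpha)\lambda_{n,n}(s),&\alpha\le\frac12,\\
\frac12\lambda_{n,5n}(2s)+(\alpha-\frac12)\lambda_{n,3n}(2s)+(1-\alpha)\lambda_{n,n}(2s),&\frac12\le\alpha\le1,\\
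\frac12\lambda_{n,5n}(2s)+\frac12\lambda_{n,3n}(2s)+2(\alpha-1)\lambda_{n,n}(s),&\alpha\ge1.
\end{cases}
\]
\end{cor}

\begin{IEEEproof}
Here $\zeta_{n,n}=\lambda_{n,3n}$ and $\zeta_{0,0}=\lambda_{n,n}$, which gives $\Lambda_3$. Call a level in $(0,1)$ {\it interfered} if it is below $\alpha$.

In \eqref{eq:L5}, the values $t\notin(0,1)$ contribute $2(\alpha-1)^+\lambda_{n,n}$. For $t\in(0,1)$, the integrand is $2\lambda_{n,n}$ if neither $t$ nor $1-t$ is interfered, and $\zeta_{n,n}$ if exactly one is. If both are, put $p=n-u$ and $q=n-v$. The integrand is then the minimum over $p,q$ and $k\le p\land q$ of
\[
p^2+q^2+2(p-k)(q-k)+s(2n-m),\qquad m=p+q-2k.
\]
This expression is at least $m^2+s(2n-m)$, with equality when $k=0$. The minimum is therefore $\lambda_{2n,2n}=\lambda_{n,n}+\lambda_{n,3n}$. Integrating gives $\Lambda_5$.

In \eqref{eq:L6}, the values $t>1$ contribute $2(\alpha-1)^+\lambda_{n,n}$. At a level that is not interfered, $u=v=0$ and $\min_xP_t=\lambda_{n,n}(2s)$. At an interfered level, expand $\gamma_n(u,x)$ and $\gamma_n(v,x)$ by \eqref{eq:minB}, with $e=n-i$ and $e=n-j$. Then $P_t$ is the minimum over $i,j$ of
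\[
(n-x)^2+(n-u)^2+(n-v)^2+i(u+x-n+i)+j(v+x-n+j)+s(2n-i-j).
\]
Raising $u$ to $n-i$, $v$ to $n-j$ and $x$ to $n-(i\vee j)$ preserves the constraints. It increases neither this expression nor the $\lambda$ terms of $Q_t$. The expression becomes
\[
\phi(i)+\phi(j)+\tfrac12(i-j)^2,\qquad\text{where }\phi(i)=\tfrac12i^2+ni+s(n-i).
\]
If the terms $\frac12(i-j)^2$ are dropped, the problem splits into two identical halves. It then has a minimizer with $i=j$ at each interfered level, so dropping them does not change the minimum.

If exactly one of $t$ and $1-t$ is interfered, then $\min Q_t=\lambda_{n,n}(2s)+2\min_i[\phi(i)+\lambda_{i,n}]$. With $k$ attaining $\lambda_{i,n}$ and $m=i-k$,
\[
2[\phi(i)+\lambda_{i,n}]=2s(n-m)+m(m+4n)+k(k+2n).
\]
Hence $\min Q_t=\lambda_{n,n}(2s)+\lambda_{n,5n}(2s)$, the upper bound coming from the choice $k=0$ in \eqref{eq:lam}. If both levels are interfered, then $\min Q_t=2\min_{i,j}[\phi(i)+\phi(j)+\lambda_{i,j}]$. With $k$ attaining $\lambda_{i,j}$ and $m=i+j-k$,
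\[
2[\phi(i)+\phi(j)+\lambda_{i,j}]=2s(2n-m)+m(m+2n)+k(k+2n).
\]
In the same way, $\min Q_t=\lambda_{2n,4n}(2s)=\lambda_{n,3n}(2s)+\lambda_{n,5n}(2s)$. If neither level is interfered, then $\min Q_t=2\lambda_{n,n}(2s)+2\lambda_{n,n}(s)$. Integrating over $t\in(\frac12,1)$ gives $\Lambda_6$.
\end{IEEEproof}

\begin{rem}
The transforms of $\Lambda_3$ and $\Lambda_5$ are the expressions for $d_{O_3}$ and $d_{O_5}$ in~\cite{KVsym}. The transform of $\Lambda_6$ differs from the expression for $d_{O_6}$ stated there for even $n$. The next example shows that the resulting DMT can be either too large or too small.
\end{rem}

\begin{ex}
\label{ex:sym}
Let $n=2$, $\alpha=0.45$ and $(r_1,r_2)=(1.2,0.6)$. Corollary~\ref{cor:sym} gives $d^*_{IC}=d_{O_6}(3)=0.65$, whereas \cite[Thm.~2]{KVsym} gives $167/240\approx0.696$. The upper bound $0.65$ can be checked by hand. Let the cross links be well conditioned, and let the smaller eigenvalues of $H_{11}H_{11}^\dagger$ and $H_{22}H_{22}^\dagger$ be of order $\rho^{-0.55}$ and $\rho^{-0.1}$. This event has probability of order $\rho^{-0.65}$. On it, $(A_1,B_1,C_2)/\log\rho\to(0.55,1.45,1)$, so $I_6/\log\rho\to3=2r_1+r_2$. In the other direction, for $n=2$, $\alpha=0.6$ and $r_1=r_2=1$, the DMT is $0.7$, while~\cite{KVsym} gives $0.68$.
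\end{ex}

\subsection{DMT of an Asymmetric IC with Equal Exponents}
\label{sec:equal}
We finally consider the usual DMT, in which all SNRs and INRs grow at the same rate. Here the full IC performs as well as the worse of the two Z-ICs obtained by deleting a cross link.

\begin{thm}
\label{thm:equal}
If all $\alpha_{ij}=1$, then for every $(M_1,N_1,M_2,N_2)$,
\[
d^*_{IC}(r_1,r_2)=\min\big\{d_{M_1,N_1}(r_1),\ d_{M_2,N_2}(r_2),\ d^Z_{12}(r_1+r_2),\ d^Z_{21}(r_1+r_2)\big\},
\]
where $d^Z_{ij}=d_{M_1+M_2,\,N_j}+d_{M_i,\,N_1+N_2}-d_{M_i,N_j}$.
\end{thm}

\begin{IEEEproof}
By Lemma~\ref{lem:Z}, $d_{O_3}=\delta_{N_1,M_2}=d^Z_{12}$, and likewise $d_{O_4}=d^Z_{21}$. Inequality \eqref{eq:hook} with $(N,M)=(N_1,M_2)$ gives $L_t(u,v,u)\ge\zeta_{N_1,M_2}$ for $t\in(0,1)$, so $d_{O_5}\ge d_{O_3}$. By symmetry between the users, it remains to prove that
\begin{equation}
\label{eq:red}
d_{O_6}(2r_1+r_2)\ge\min\{d_{O_1}(r_1),\ d_{O_3}(r_1+r_2),\ d_{O_4}(r_1+r_2)\}.
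\end{equation}
Exchanging $M_i$ with $N_i$ for both $i$ leaves \eqref{eq:L6} unchanged, as one sees by exchanging $u$ with $v$ and $u'$ with $v'$. It also fixes $d_{O_1}$ and exchanges $d_{O_3}$ with $d_{O_4}$. We may therefore assume $N_2\le M_2$.

Let $(x,u,v,f,g,e)$, with $e=e^{(2)}$, attain $D=d_{O_6}(2r_1+r_2)$ in \eqref{eq:primal}. All these profiles vanish for $t\ge1$. Below, unprimed letters are values at $t\in(0,1)$, primed letters are values at $1-t$, and $j=N_2-e$. Then $\int_0^1(f-u+g+e)\,dt\le2r_1+r_2$ and
\[
D=\int_0^1\big[c_{11}(x)+c_{12}(u)+c_{21}(v)+E_f+E_g+E_e\big]\,dt,
\]
where
\[
E_f=(M_1-f)(u+x-f),\qquad E_g=(N_1-g)(v+x-g),\qquad E_e=j(u+M_2-v'-e).
\]
All factors here are nonnegative, and $f\ge u\vee x$, $g\ge v\vee x$ and $e\ge u$. Define
\[
\tilde e=N_2\land(e+g'),\qquad k=f-u+\tilde e,\qquad\tilde x=M_1\land(g'-j)^+.
\]
Since $\tilde e+\tilde x\le e+g'$, we have $\int(k+\tilde x)\le2r_1+r_2$. Thus $\int k\le r_1+r_2$ or $\int\tilde x\le r_1$. The curves $d^Z_{12}$ and $d_{M_1,N_1}$ are convex and nonincreasing. By Jensen's inequality, \eqref{eq:red} will follow once we show that $\int d^Z_{12}(k)\le D$ and $\int d_{M_1,N_1}(\tilde x)\le D$.

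For the first, apply \eqref{eq:hook} to the quadruple $(u,0,f-u,\tilde e-u)$:
\[
d^Z_{12}(k)\le c_{12}(u)+(M_1-f)(N_1+u-f)+(N_2-\tilde e)(M_2+u-\tilde e).
\]
The second term is at most $c_{11}(x)+E_f$, because $f\ge x$. The third is at most $E_e$, because either $\tilde e=N_2$ or $\tilde e\ge e+v'$. Hence $\int d^Z_{12}(k)\le D$.

For the second, $d_{M_1,N_1}(\tilde x)=0$ if $\tilde x=M_1$. Otherwise $g'-j\le\tilde x\le M_1\land N_1$. Using $j\le M_2-e$ and $g'\ge v'$,
\[
d_{M_1,N_1}(\tilde x)\le(M_1-g'+j)(N_1-g'+j)\le j(M_1+M_2-v'-e)+(N_1-g')(M_1+M_2-g').
\]
The first term on the right is at most $c_{12}(u)+E_e$, because $j\le N_2-u$. The second is at most $c_{11}(x')+c_{21}(v')+E_g'$, because $g'\ge x'\vee v'$. Integrating gives $\int d_{M_1,N_1}(\tilde x)\le D$.
\end{IEEEproof}

With $n$ antennas at each node, $d^Z_{ij}=2d_{n,2n}-d_{n,n}=d_{n,3n}$, and Theorem~\ref{thm:equal} reduces to \cite[Cor.~1]{KVsym}.

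\section{Conclusion}
The DMT of the $2$-user MIMO IC with CSIT has been determined for all antenna numbers and all SNR and INR exponents. Every outage exponent is a convex polygon, obtained by minimizing over the ranks of the links at finite sets of coupled signal levels. With equal exponents, only the single-user and Z-channel bounds matter. The result is an upper bound on the DMT under any weaker form of CSIT. The general MIMO tradeoff without CSIT remains open, as does the question raised in~\cite{KVsym} of how little channel knowledge suffices to attain this bound.

\end{document}
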